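\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ra}{\rightarrow}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}

\begin{document}
\title[Coherent systems and isogenies]{Coherent systems and isogenies of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lange and Newstead on the
non-emptiness, smoothness and irreducibility of the moduli spaces of
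$\alpha$-stable coherent systems on an elliptic curve. For existence, we pull
back a stable bundle of degree $1$ by a cyclic isogeny and take the span of
consecutive eigensections. This one coherent system is $\alpha$-stable for
every $\alpha$ in the permitted range.
\end{abstract}
\maketitle

\section{Introduction}

\noindent
Let $X$ be a smooth projective curve over an algebraically closed field of
characteristic $0$. If $E$ is a vector bundle on $X$ of rank $n$ and degree $d$
and $V$ is a $k$-dimensional space of sections of $E$, one calls $(E,V)$ a
{\it coherent system of type $(n,d,k)$}. Its {\it $\alpha$-slope}, for $\alpha$
real, is
$$
\mu_\alpha(E,V):=\frac{d+\alpha k}{n}.
$$
Its {\it subsystems} are the pairs $(E',V')$ with $E'\subset E$ a subbundle and
$V'\subset V\cap H^0(E')$; those other than $(0,0)$ and $(E,V)$ are
{\it proper}. The system is {\it $\alpha$-stable} if all proper subsystems have
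strictly smaller $\alpha$-slope. We write $G(\alpha;n,d,k)$ for the moduli space
of $\alpha$-stable systems of type $(n,d,k)$ and $M(n,d)$ for that of stable
bundles of rank $n$ and degree $d$.

In genus $1$ the basic questions about these spaces were answered by Lange and
Newstead \cite{ln}. Their result is an ingredient in the existence theorem of
Teixidor i Bigas for general curves of higher genus \cite{te}. Subsequent work in
genus $1$ deals with Fourier--Mukai transforms \cite{ht}, Hodge polynomials and
birational types \cite{ln2} and holomorphic triples \cite{pp}. For the result
itself, the survey \cite[section 7]{ne} refers to \cite{ln}, and we know of no
other complete proof. It reads as follows, where
$$
\beta(d,k):=k(d-k)+1
$$
is the Brill--Noether number in genus $1$.

\begin{maintheorem}[Lange--Newstead]
On an elliptic curve $X$, the following hold for all $n\ge1$ and $k\ge0$.
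\begin{itemize}
\item[(i)] Every non-empty $G(\alpha;n,d,k)$ is smooth and irreducible and has
dimension $\beta(d,k)$.
\item[(ii)] For every $\alpha$ we have $G(\alpha;n,d,0)\simeq M(n,d)$, which is
non-empty exactly when $\gcd(n,d)=1$.
\item[(iii)] If $k\ge1$, the space $G(\alpha;1,d,k)$ is the same for all
$\alpha>0$. It is non-empty exactly when $k\le d$ or $(d,k)=(0,1)$.
\item[(iv)] If $n\ge2$, $k\ge1$ and $\alpha>0$, then $G(\alpha;n,d,k)$ is
non-empty exactly when $(n-k)\alpha<d$ and
\begin{equation}\label{cond}
k<d \qquad\text{or}\qquad \bigl(k=d \ \text{ and }\ \gcd(n,d)=1\bigr).
\end{equation}
\end{itemize}
\end{maintheorem}

The main difficulty is the existence statement in (iv). In \cite{ln}, a
dimension count over all decomposition types of $E$ gives irreducibility and
shows that the $\alpha$ with $G(\alpha;n,d,k)\neq\emptyset$ form an interval.
Four further arguments then locate its ends. The lower end comes from a general
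position argument. For the upper end, the case $k<n$ needs a second dimension
count and a refinement of the proof of \cite[Proposition 4.2]{bg}; the case $k=n$
is \cite[Theorem 5.6]{bgmn}; and the case $k>n$ rests on codimension estimates
for the flips of \cite[section 6]{bgmn}.

In the present paper all of this is replaced by one explicit construction. The
inequality $(n-k)\alpha<d$ just says that $\mu_\alpha(E,V)>\alpha$. Let
$\pi:X\ra Y$ be the quotient by a cyclic group $\Gamma$ of $d$ translations, and
put $E=\pi^*F$ with $F$ stable of rank $n$ and degree $1$. Every
$\Gamma$-invariant subsheaf $E'\neq E$ has degree at most $0$, and hence an
invariant subsystem $(E',V')$ has $\alpha$-slope at most $\alpha$. Now invariant
subsystems are the only ones that need testing, provided $V$ is invariant and
$(E,V)$ has only scalar endomorphisms. As $H^0(E)$ is the regular representation
of $\Gamma$, we can ensure this by taking for $V$ the sum of $k$ consecutive
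eigenspaces. The relative size of $k$ and $n$ plays no role.

The tools are classical, and what we believe to be new is this choice of $(E,V)$
and the resulting proof. Testing stability on invariant subobjects is familiar
from homogeneous bundles \cite{ra} and from monomial syzygy bundles \cite{br}.
Our Lemma \ref{symmetry} adapts the usual proof that pull-backs of stable bundles
by Galois covers are polystable (see \cite[section 3.2]{hl}). The study of
bundles on elliptic curves through isogenies was developed by Oda \cite{oda}. We
obtain smoothness from the Petri map, as in \cite{ln}, and irreducibility from
the standard family of extensions used to prove that $M(n,d)$ is irreducible.
Parts (ii) and (iii) are immediate and are treated as in \cite{ln}.

Section 2 lists the results we quote and proves the criterion for stability.
Parts (ii) and (iii) are in section 3. Section 4 contains the necessity of the
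conditions in (iv) (Corollary \ref{necessary}) and part (i) (Theorem
\ref{smooth}). In section 5 we carry out the construction and complete (iv)
(Theorem \ref{existence}). No result of \cite{ln} is used. Background on coherent
systems can be found in \cite{bgmn}, \cite{he} and \cite{kn}.

\section{Preliminaries}

\noindent
From now on $X$ is an elliptic curve. A bundle is {\it simple} if its only
endomorphisms are the scalars. Likewise $(E,V)$ is {\it simple} if the space
$\End(E,V)$ of endomorphisms of $E$ mapping $V$ into $V$ consists of the scalars.

We use three results of Atiyah \cite{at} on bundles over an elliptic curve.
\begin{itemize}
\item[(A1)] $M(n,d)\neq\emptyset$ if and only if $\gcd(n,d)=1$
(\cite[Theorem 7]{at} together with \cite[Appendix A]{tu}).
\item[(A2)] The rank and degree of a simple bundle are coprime
\cite[Theorem 5, Lemmas 24 and 26]{at}.
\item[(A3)] A globally generated bundle of rank $n$ has a trivial subbundle of
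rank $n-1$ \cite[Theorem 2]{at}.
\end{itemize}
We also use three foundational facts on coherent systems, which have nothing to
do with the genus except that we omit the trivial canonical bundle in (B3).
\begin{itemize}
\item[(B1)] In a family of coherent systems of type $(n,d,k)$, the
$\alpha$-stable members form an open subset of the base, and the natural map from
this subset to $G(\alpha;n,d,k)$ is a morphism \cite{kn}.
\item[(B2)] An $\alpha$-stable system is simple \cite[Proposition 2.2]{bgmn}.
\item[(B3)] If $(E,V)$ is $\alpha$-stable and the Petri map
$V\otimes H^0(E^*)\ra H^0(E\otimes E^*)$ is injective, then $G(\alpha;n,d,k)$ is
smooth of dimension $\beta(d,k)$ at $(E,V)$ \cite[Proposition 3.10]{bgmn}.
\end{itemize}

It is convenient to allow $E'$ to be any coherent subsheaf of $E$ in the
definition of a subsystem $(E',V')$, and we do so from here on. The notion of
$\alpha$-stability is unchanged, because saturating a subsheaf which is not a
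subbundle preserves the rank and strictly increases the degree. Sums and
intersections of subsystems can then be formed componentwise.

\begin{lemma}\label{symmetry}
Let a finite group $\Gamma$ act on $X$ and compatibly on $E$, preserving
$V\subset H^0(E)$, and let $\alpha>0$. Suppose that $(E,V)$ is simple and that
every $\Gamma$-invariant proper subsystem has $\alpha$-slope less than
$\mu_\alpha(E,V)$. Then $(E,V)$ is $\alpha$-stable.
\end{lemma}

\begin{proof}
Suppose it is not. The degrees of subsheaves of $E$ are bounded above, so the
$\alpha$-slopes of the proper subsystems attain a maximum $m$, and
$m\ge\mu_\alpha(E,V)$. For any subsystem $B$, of type $(n',d',k')$ say, put
$\delta(B)=d'+\alpha k'-mn'$. Then $\delta\le0$ and
$$
\delta(B+C)+\delta(B\cap C)=\delta(B)+\delta(C).
$$
So the set $\cS$ of subsystems with $\delta=0$ is closed under sums and
intersections, as well as under $\Gamma$.

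Choose a proper subsystem $B\in\cS$ of least rank. No non-zero member of $\cS$ is
strictly contained in $B$, since it would have the same rank as $B$ and therefore
smaller $\alpha$-slope. The sum of the translates $\gamma B$, $\gamma\in\Gamma$,
is invariant and has $\alpha$-slope $m$, so by hypothesis it is $(E,V)$. Write
$(E,V)=B_1+\cdots+B_r$ with as few translates $B_i$ as possible; then $r\ge2$.
Put $C=B_2+\cdots+B_r$. The intersection $B_1\cap C$ lies in $\cS$ and is
strictly contained in $B_1$, so it is zero. Thus $(E,V)=B_1\oplus C$, and the
projection onto $B_1$ contradicts simplicity.
\end{proof}

\section{The moduli spaces for $k=0$ and for $n=1$}

\begin{proposition}\label{easy}
Parts {\rm(ii)} and {\rm(iii)} of the Theorem hold.
\end{proposition}

\begin{proof}
A system with $k=0$ is just a bundle, and its $\alpha$-slope is the usual slope.
So (ii) follows from (A1).

If $n=1$ and $\alpha>0$, every system is $\alpha$-stable. Hence
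$G(\alpha;1,d,k)$ does not depend on $\alpha$, and it is non-empty precisely when
some line bundle of degree $d$ has $h^0\ge k$. The largest value of $h^0$ on
$\Pic^d(X)$ is $0$ for $d<0$, $1$ for $d=0$ and $d$ for $d>0$. This gives (iii).
\end{proof}

\section{The moduli spaces $G(\alpha;n,d,k)$ in general}

\noindent
The only system of type $(1,0,1)$ is $(\cO,H^0(\cO))$, whose $\alpha$-slope is
$\alpha$. The necessary conditions come from comparing other systems with it.

\begin{lemma}\label{vanishing}
Let $(E,V)$ be $\alpha$-stable of type $(n,d,k)\neq(1,0,1)$ with $k\ge1$. Then
$(n-k)\alpha<d$ and $H^0(E^*)=0$. Consequently $h^1(E)=0$ and $h^0(E)=d$.
\end{lemma}

\begin{proof}
Put $\mu=\mu_\alpha(E,V)$. The subsystem $(E,0)$ shows that $\alpha>0$. A
non-zero element of $V$ generates a proper subsystem isomorphic to
$(\cO,H^0(\cO))$. Hence $\alpha<\mu$, that is, $(n-k)\alpha<d$.

Suppose $f:E\ra\cO$ is non-zero. Then $\deg f(E)\le0$ and $\dim f(V)\le1$. The
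subsystem $(\ker f,V\cap H^0(\ker f))$ has rank $n-1$ and is zero or proper, so
$$
n\mu=d+\alpha k\le(n-1)\mu+\deg f(E)+\alpha\dim f(V)\le(n-1)\mu+\alpha.
$$
This contradicts $\alpha<\mu$. The last assertion follows by Serre duality and
Riemann--Roch.
\end{proof}

\begin{cor}\label{necessary}
If $n\ge2$, $k\ge1$ and $G(\alpha;n,d,k)\neq\emptyset$, then $(n-k)\alpha<d$ and
\eqref{cond} holds.
\end{cor}

\begin{proof}
Let $(E,V)\in G(\alpha;n,d,k)$. The lemma gives the first inequality and
$k\le h^0(E)=d$. If $k=d$, then $V=H^0(E)$ is preserved by every endomorphism of
$E$. So $E$ is simple by (B2), and $\gcd(n,d)=1$ by (A2).
\end{proof}

\begin{theorem}\label{smooth}
For $n\ge1$ and $k\ge0$, every non-empty $G(\alpha;n,d,k)$ is smooth and
irreducible and has dimension $\beta(d,k)$.
\end{theorem}

\begin{proof}
For the type $(1,0,1)$ the space has one point, at which the Petri map is an
isomorphism, and (B3) applies. For all other types $V\otimes H^0(E^*)=0$ at every
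point, by Lemma \ref{vanishing} or because $k=0$. So the space is smooth of
dimension $\beta(d,k)$ by (B3), and it remains to show that it is connected.

Let $(E_1,V_1)$ and $(E_2,V_2)$ be two of its points. Choose a line bundle $A$
such that both $E_i\otimes A$ are globally generated, of degree $e>0$ say. By
(A3) there are exact sequences
$$
0\ra\cO^{n-1}\ra E_i\otimes A\ra N_i\ra0
$$
with $N_i\in\Pic^e(X)$. For all $N\in\Pic^e(X)$ we have $h^0(N^*)=0$ and
$h^1(N^*)=e$. So the spaces $\Ext^1(N,\cO^{n-1})$ form a vector bundle over
$\Pic^e(X)$, whose total space $T$ carries a universal extension. Twisting by
$A^*$, we get a family $(E_t)_{t\in T}$ of bundles of rank $n$ and degree $d$
which contains $E_1$ and $E_2$ and has irreducible base.

If $k=0$, put $W=T$. If $k\ge1$, both $E_i$ occur in the open subset of $T$ where
$h^1(E_t)=0$, by Lemma \ref{vanishing}. Over this subset the spaces $H^0(E_t)$
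form a vector bundle, and we let $W$ be its Grassmannian bundle of $k$-planes. In
either case $W$ is irreducible and parametrises a family of coherent systems
containing both $(E_i,V_i)$. By (B1), the $\alpha$-stable locus of $W$ maps onto
an irreducible subset of $G(\alpha;n,d,k)$ through the two given points.
\end{proof}

\section{Existence for the full range of $\alpha$}

\noindent
Suppose $1\le k\le d$. Let $\gamma$ be translation by a point of $X$ of order
$d$, let $\Gamma=\langle\gamma\rangle$, and let
$$
\pi:X\ra Y=X/\Gamma
$$
be the quotient map. Then $Y$ is an elliptic curve and $\pi$ is \'etale of degree
$d$. Fix a primitive $d$-th root of unity $\zeta$. We say that a vector $v$ in a
representation of $\Gamma$ has {\it weight} $j\in\ZZ/d$ if $\gamma v=\zeta^jv$.

As for any cyclic \'etale cover, the weight decomposition of $\pi_*\cO_X$ has the
form $\bigoplus_{j\in\ZZ/d}L^j$, where $L$ is a line bundle on $Y$ with
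$L^d\simeq\cO_Y$ and $\pi^*L\simeq\cO_X$. The order of $L$ is exactly $d$, since
$h^0(\cO_X)=1$. For any bundle $P$ on $Y$, the group $\Gamma$ acts on $\pi^*P$,
and the projection formula gives
\begin{equation}\label{weights}
\{s\in H^0(\pi^*P)\;|\;s\text{ has weight }j\}=H^0(P\otimes L^j).
\end{equation}

By (A1) there is a stable bundle $F$ on $Y$ of rank $n$ and degree $1$. Each
$F\otimes L^j$ is again stable of degree $1$, so it has $h^1=0$ and $h^0=1$. By
\eqref{weights}, $H^0(\pi^*F)$ has a basis $(s_j)_{j\in\ZZ/d}$ with $s_j$ of
weight $j$. We define
\begin{equation}\label{system}
E=\pi^*F,\qquad V=\langle s_1,\ldots,s_k\rangle.
\end{equation}
This is a coherent system of type $(n,d,k)$, and $\Gamma$ preserves $V$.

\begin{lemma}\label{invariant}
Let $(E',V')$ be a $\Gamma$-invariant subsystem of $(E,V)$ with $E'\neq E$. Then
$\deg E'\le0$ and $\dim V'\le\rk E'$.
\end{lemma}

\begin{proof}
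By Galois descent, $E'=\pi^*F'$ for a subsheaf $F'\subsetneq F$. As $F$ is stable
of degree $1$, we have $\deg F'<1$. Hence $\deg E'=d\cdot\deg F'\le0$.

The subsheaf $I\subset E'$ generated by $V'$ is also invariant, so $\deg I\le0$
for the same reason. If $I\neq0$, choose $\rk I$ elements of $V'$ which form a
basis of one fibre of $I$. Their exterior product is a non-zero section of the
line bundle $\det I$ of degree $\le0$, so it vanishes nowhere. Thus $I$ is
trivial, and $\dim V'\le h^0(I)=\rk I\le\rk E'$.
\end{proof}

\begin{lemma}\label{simple}
If \eqref{cond} holds, then $(E,V)$ is simple.
\end{lemma}

\begin{proof}
The subspace $\End(E,V)$ of $H^0(\pi^*(F^*\otimes F))$ is $\Gamma$-invariant. So
it suffices to show that any non-zero $\varphi\in\End(E,V)$ of some weight $j$ is
a scalar. By \eqref{weights}, $\varphi$ is the pull-back of a non-zero
homomorphism
$$
\psi:F\ra F\otimes L^j.
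$$
Both bundles are stable of the same slope, so $\psi$ and $\varphi$ are
isomorphisms. We claim that $j=0$.

If $\gcd(n,d)=1$, this is clear, since $\det\psi$ trivialises $L^{nj}$ and $L$
has order $d$. Suppose then that $k<d$. As $\varphi(s_i)$ is a non-zero multiple
of $s_{i+j}$, the subset $J=\{1,\ldots,k\}$ of $\ZZ/d$ satisfies $J+j=J$. But $1$
is the only $i\in J$ with $i-1\notin J$, so it is fixed by translation by $j$.
This proves the claim.

Thus $\psi$ is an endomorphism of the stable bundle $F$, hence a scalar, and so
is $\varphi$.
\end{proof}

\begin{theorem}\label{existence}
Suppose that $k\ge1$ and \eqref{cond} holds. Then the coherent system
\eqref{system} is $\alpha$-stable for every $\alpha>0$ with $(n-k)\alpha<d$.
\end{theorem}

\begin{proof}
Let $(E',V')$ be a $\Gamma$-invariant proper subsystem. If $E'=E$, then
$\dim V'<k$, so its $\alpha$-slope is less than $\mu_\alpha(E,V)$. If $E'\neq E$,
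Lemma \ref{invariant} gives
$$
\mu_\alpha(E',V')\le\alpha<\frac{d+\alpha k}{n}=\mu_\alpha(E,V).
$$
The result now follows from Lemmas \ref{symmetry} and \ref{simple}.
\end{proof}

Together with Corollary \ref{necessary} this proves (iv), and the proof of the
Theorem is complete. Since \eqref{system} does not depend on $\alpha$, it is also
an explicit instance of the system whose existence is asserted in
\cite[Theorem 4.4(i)]{ln}. We end by showing that the weights occurring in $V$
cannot be chosen arbitrarily.

\begin{ex}
Let $(n,d,k)=(2,4,2)$. The stable bundles $F$ and $F\otimes L^2$ have the same
determinant, so they are isomorphic by \cite[Theorem 7]{at}. Hence $E$ has an
automorphism of weight $2$, and this preserves $\langle s_1,s_3\rangle$. By (B2),
the system $(E,\langle s_1,s_3\rangle)$ is not $\alpha$-stable for any $\alpha$,
whereas $(E,\langle s_1,s_2\rangle)$ is $\alpha$-stable for all $\alpha>0$.
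\end{ex}

\end{document}
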